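# A short proof that the cobar resolution of a twisted monoid is an $A_\infty$-monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Libman proved that a single simplicial $A_\infty$-operad acts on the cobar resolution $R$ of every monoid with a twist map. We deduce this from two facts: $R$ has a unital multiplication, and the two unit maps $R\to R\diamond R$ are homotopic under the monoidal unit. These data define an explicit operad, and one formula shows that it is contractible.

## 1. Introduction

Let $(\mathcal E,\diamond,I)$ be a monoidal category. We write monoidal products of objects and of morphisms by juxtaposition and exponents. Composition is always written $\circ$. An object also stands for its identity morphism. Maps between the ordinals $[j]=\{0,\dots,j\}$ are order-preserving. Operads are nonsymmetric operads of simplicial sets, and an *$A_\infty$-operad* is one whose spaces are all weakly contractible.

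A *twist map* for a monoid $(K,\eta,\mu)$ in $\mathcal E$ is a morphism $t\colon KK\to KK$ such that

- **(T1)** $\mu\circ t=\mu$;
- **(T2)** $t\circ(\eta K)=K\eta$ and $t\circ(K\eta)=\eta K$;
- **(T3)** $t\circ(\mu K)=(K\mu)\circ(tK)\circ(Kt)$ and $t\circ(K\mu)=(\mu K)\circ(Kt)\circ(tK)$.

The *cobar resolution* $R=R_K$ is the cosimplicial object with $R[j]=K^{j+1}$, whose cofaces insert $\eta$ and whose codegeneracies apply $\mu$. The maps $\eta^{j+1}$ form a cosimplicial map $e\colon I\to R$. Cosimplicial objects have a levelwise monoidal product and external mapping spaces, recalled in §3. Hence $R$ has an endomorphism operad $\operatorname{End}_R(n)=\operatorname{map}(R^n,R)$.

**Theorem** (Bauer–Libman [1, Theorem 1.2]). *There is an $A_\infty$-operad $A$ such that, for every monoid $K$ with a twist map in a complete and cocomplete monoidal category, there is a morphism of operads $A\to\operatorname{End}_{R_K}$.*

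### Previous work

The motivating example is the free module monad on simplicial sets. Its twist map, and the idea of using it to multiply resolutions, are due to Bousfield and Kan [4, Chapter I]. Their claim [4, I.5.6] that completion is a strict monad was later retracted. Bousfield [3] and Libman [7] showed that it is a monad up to homotopy. Coherent monad structures on the totalization were constructed by Bauer and Libman [2] and, in $\infty$-categories, by Farjoun and Ivanov [6].

The theorem above concerns the resolution itself, and the only earlier proof I know is that of [1]. It builds an operad $\mathrm{TW}$ of braid-like diagrams whose simplicial operators delete and double strands. Separate calculations then show that these operators are well defined, that they satisfy the simplicial identities, that there is an extra degeneracy, and that $\mathrm{TW}$ acts.

### What is new

As in [1], our operad comes from a simplicial monoidal category given by generators and relations. We use a different presentation, which does not involve the twist, and obtain a different operad. This makes three simplifications.

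1. The simplicial operators merely reindex generators, so the simplicial identities are automatic.
2. Contractibility follows from the single formula (2) below. No extra degeneracy is needed.
3. The twist is used only to construct one cosimplicial map $RR\to R$. All higher homotopies come from one homotopy, which exists for every monoid.

The proof also gives a more general statement: *for any monoid $K$ in any monoidal category, every cosimplicial map $R_KR_K\to R_K$ with two-sided unit $e$ extends to an action of $A$.*

The idea comes from the familiar uniqueness argument for solid rings and idempotent algebras (compare [5] and [8, §4.8.2]). Suppose a ring $S$ satisfies $s\otimes1=1\otimes s$ in $S\otimes S$ for all $s$. Then any two unit-preserving additive maps $f,g\colon S^{\otimes n}\to S$ agree, because
$$f(x)=f(x)\cdot g(1)=f(1)\cdot g(x)=g(x).$$
We replace the middle equality by a homotopy.

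Sections 2 and 3 contain the whole proof. Section 4 is an optional complement.

## 2. The operad

For $k\ge0$, let $P_k$ be the strict monoidal category generated by one object $X$ and morphisms
$$e\colon I\to X,\qquad m\colon XX\to X,\qquad h_\theta\colon X\to XX\quad\text{for each }\theta\colon[k]\to[1],$$
subject to the relations
$$m\circ(Xe)=\mathrm{id}_X=m\circ(eX),\tag{U}$$
$$h_0=Xe,\qquad h_1=eX,\qquad h_\theta\circ e=ee.\tag{H}$$
The subscripts $0$ and $1$ denote the constant maps. Thus the objects are the powers $X^n$. The morphisms are the formal composites and products of generators and identities, modulo (U), (H) and the axioms of a strict monoidal category.

For $\gamma\colon[l]\to[k]$, fix $X,e,m$ and send $h_\theta$ to $h_{\theta\circ\gamma}$. This sends relations to relations, so it defines a strict monoidal functor $\gamma^*\colon P_k\to P_l$, functorially in $\gamma$. We obtain simplicial sets
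$$P(a,b)=\operatorname{Hom}_{P_\bullet}(X^a,X^b),$$
on which composition and product are simplicial maps. Define
$$A(n)=P(n,1),$$
with operad composition $(f;f_1,\dots,f_n)\mapsto f\circ(f_1\cdots f_n)$. We use the same symbol for a vertex and its degeneracies.

**Proposition 1.** *Every $A(n)$ is contractible, and $A(0)$ is a point.*

*Proof.* Every simplex $f$ of $P(a,b)$ satisfies
$$f\circ e^a=e^b,\tag{1}$$
since this holds for generators and identities and is preserved by composites and products. In particular $A(0)=\{e\}$.

Let $n\geq1$. Choose a vertex $g$ of $A(n)$, for instance an iterate of $m$ (the identity if $n=1$). Consider the simplicial map
$$\Phi\colon A(n)\times P(n,2n)\longrightarrow A(n),\qquad \Phi(f,w)=m\circ(fg)\circ w.\tag{2}$$
By (1) and (U),
$$\Phi(f,X^ne^n)=m\circ(fe)=f,\qquad \Phi(f,e^nX^n)=m\circ(eg)=g.$$

The edge $h=h_{\mathrm{id}_{[1]}}$ joins $Xe$ to $eX$. So for words $u,v$ in the letters $X$ and $e$, the edge $uhv$ joins $uXev$ to $ueXv$. Exchanging adjacent letters repeatedly gives an edge path in $P(n,2n)$ from $X^ne^n$ to $e^nX^n$. Restricting $\Phi$ to this path gives a finite chain of simplicial homotopies from the identity of $A(n)$ to the constant map at $g$. ∎

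## 3. The action

We use the external mapping spaces of [1, §3]. For cosimplicial objects $Y$ and $Z$, a $k$-simplex of $\operatorname{map}(Y,Z)$ is a cosimplicial map from $Y$ to the cotensor $[j]\mapsto\prod_{\Delta[k]_j}Z[j]$. Equivalently, it is a family
$$f(\sigma)\colon Y[j]\to Z[j]\qquad(j\geq 0,\ \ \sigma\colon[j]\to[k])$$
such that
$$f(\sigma)\circ Y(\alpha)=Z(\alpha)\circ f(\sigma\circ\alpha)\qquad\text{for all }\alpha\colon[i]\to[j].\tag{3}$$
The simplicial operators are $(\gamma^*f)(\sigma)=f(\gamma\circ\sigma)$, and the vertices are the cosimplicial maps. Composites and products are formed separately for each $\sigma$.

This description needs no limits or colimits, and it is invariant under monoidal equivalence. Every monoidal category is monoidally equivalent to a strict one [9, XI.3], so we assume that $\mathcal E$ is strict. For each $k$, the cosimplicial objects and the $k$-simplices of their mapping spaces then form a strict monoidal category $C_k$. It remains to find $h$ and $m$ for the object $R$.

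Call a map $K^p\to K^{p'}$, with $p,p'\ge0$, *structural* if it is built from $\eta$, $\mu$ and identities by composites and products. An order-preserving map of finite, possibly empty, ordinals induces a structural map: multiply the factors in each fibre, and insert $\eta$ for each empty fibre. For nonempty ordinals these are the maps $R(\alpha)$. Every structural map $u\colon K^p\to K^{p'}$ satisfies $u\circ\eta^p=\eta^{p'}$.

The first lemma needs no twist. Cosimplicial homotopies for resolutions by monads are classical; see for example [10].

**Lemma 2.** *For any monoid $K$, there is an edge $h$ of $\operatorname{map}(R,RR)$ from $Re$ to $eR$ with $h\circ e=ee$.*

*Proof.* If $\sigma\colon[j]\to[1]$ has fibres of sizes $p$ over $0$ and $q$ over $1$, put
$$h(\sigma)=(K^p\eta^q)(\eta^pK^q)\colon\ K^{p+q}\longrightarrow K^{p+q}K^{p+q}.$$
A map $\alpha\colon[i]\to[j]$ restricts to maps between the fibres of $\sigma\circ\alpha$ and those of $\sigma$. Accordingly $R(\alpha)=uv$, where $u$ and $v$ are structural maps with targets $K^p$ and $K^q$. Since $u$ and $v$ preserve units, both sides of (3) equal $u\,\eta^q\eta^p\,v$. Thus $h$ is an edge. The cases $q=0$ and $p=0$ give its endpoints $Re$ and $eR$. Finally, $h(\sigma)\circ\eta^{p+q}=\eta^{2(p+q)}$. ∎

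**Lemma 3.** *If $K$ has a twist map, there is a cosimplicial map $m\colon RR\to R$ with $m\circ(Re)=\mathrm{id}_R=m\circ(eR)$.*

*Proof.* **Construction.** Colour each factor of a power of $K$ red ($r$) or blue ($b$). A *move* swaps two adjacent factors $rb$ to $br$ by applying $t$ to them.

The composite of a sequence of moves depends only on its initial and final colourings. Indeed, these colourings determine which red factors cross which blue ones. Given two such sequences, consider the pair swapped first in one of them. In the other sequence, neither member of this pair can move until the two are swapped. By the interchange law, that swap can be brought to the front, and we conclude by induction on the length.

Let $t_{p,q}$ be the composite for $r^pb^q\rightsquigarrow b^qr^p$. Let $m_p\colon K^pK^p\to K^p$ be the composite for $r^pb^p\rightsquigarrow(rb)^p$, followed by $\mu^p$. Thus $m_0=\mathrm{id}_I$ and $m_1=\mu$. Performing the moves in blocks gives
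$$t_{p+p',q}=(t_{p,q}K^{p'})\circ(K^pt_{p',q}),\qquad t_{p,q+q'}=(K^qt_{p,q'})\circ(t_{p,q}K^{q'}),\tag{4}$$
$$m_{p+q}=(m_pm_q)\circ(K^pt_{q,p}K^q).\tag{5}$$

**Naturality of the crossings.** For structural maps $u\colon K^p\to K^{p'}$ and $v\colon K^q\to K^{q'}$, we claim that
$$t_{p',q'}\circ(uv)=(vu)\circ t_{p,q}.\tag{6}$$
For $u\in\{\eta,\mu\}$ and $v=K$, this is the first identity of (T2) or (T3). The second formula of (4) extends it to $v=K^q$. The maps $u$ satisfying (6) for $v=K^q$ include the identities and are closed under composites. By the first formula of (4) they are closed under products, so they include all structural maps. The mirror argument, using the second identities of (T2) and (T3), treats $u=K^p$ and arbitrary $v$. Composing the two cases gives (6).

**Naturality of the multiplication.** For every structural map $u\colon K^p\to K^{p'}$, we claim that
$$m_{p'}\circ(uu)=u\circ m_p.\tag{7}$$
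For $u=\eta$, this says $\mu\circ(\eta\eta)=\eta$. For $u=\mu$, it says
$$\mu\circ(\mu\mu)=\mu\circ(\mu\mu)\circ(KtK).$$
This follows from (T1), because associativity lets us multiply the two middle factors first. Property (7) holds for identities and is preserved by composites. It is also preserved by products: if it holds for $u$ and $v$, then (5) and (6) give
$$m_{p'+q'}\circ(uvuv)=(m_{p'}m_{q'})\circ(uuvv)\circ(K^pt_{q,p}K^q)=(uv)\circ m_{p+q}.$$
This proves (7). Hence the maps $m_{j+1}$ form a cosimplicial map $m\colon RR\to R$.

**Units.** By (5) and (6),
$$m_{p+q}\circ(K^{p+q}\eta^{p+q})=\bigl(m_p\circ(K^p\eta^p)\bigr)\bigl(m_q\circ(K^q\eta^q)\bigr).$$
Since $\mu\circ(K\eta)=\mathrm{id}_K$, induction gives $m\circ(Re)=\mathrm{id}_R$. The mirror argument gives $m\circ(eR)=\mathrm{id}_R$. ∎

**Proof of the theorem.** By Proposition 1, $A$ is an $A_\infty$-operad, and its definition does not involve $\mathcal E$ or $K$. By Lemmas 2 and 3, the assignment
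$$X\mapsto R,\qquad e\mapsto e,\qquad m\mapsto m,\qquad h_\theta\mapsto\theta^*h$$
respects (H) and (U). It therefore defines strict monoidal functors $P_k\to C_k$. These commute with the simplicial operators, because they do so on generators. Restricting to morphisms $X^n\to X$ gives a morphism of operads $A\to\operatorname{End}_R$. ∎

The last argument uses only the conclusion of Lemma 3, and no limits or colimits. It therefore also proves the more general statement in the introduction.

## 4. Complement: a single unary operation

The operad $\mathrm{TW}$ of [1] is a point in arity $1$ as well as in arity $0$. The theorem does not require this, but our method gives it too.

**Proposition 4.** *The theorem holds for a quotient $\bar A$ of $A$ with $\bar A(0)=\bar A(1)=*$.*

*Proof.* Add to each $P_k$ the relations $f=\mathrm{id}_X$ for all $f\colon X\to X$. The simplicial operators preserve these relations, and the proof of Proposition 1 applies unchanged to the resulting operad $\bar A$. It remains to show that our functor $P_k\to C_k$ sends every such $f$ to the identity.

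Fix $\sigma\colon[j]\to[k]$. For a possibly empty interval $J\subseteq[j]$, let $\langle J\rangle\colon K^{|J|}\to K^{j+1}$ be induced by the inclusion. A *cut* is a product $\langle J_1\rangle\cdots\langle J_n\rangle$, where $J_1,\dots,J_n$ are consecutive intervals partitioning $[j]$. The $\sigma$-components of the generators act on the factors of a cut as follows.

- The generator $e$ inserts $\langle\varnothing\rangle$.
- The generator $h_\theta$ turns $\langle J\rangle$ into $\langle J'\rangle\langle J''\rangle$, where $J'$ and $J''$ are the parts of $J$ on which $\theta\circ\sigma$ equals $0$ and $1$.
- The generator $m$ merges consecutive intervals $J',J''$ into their union $J$. Indeed, if their sizes are $p$ and $q$, then
$$m_{j+1}\circ\bigl(\langle J'\rangle\langle J''\rangle\bigr)=\langle J\rangle\circ m_{p+q}\circ(K^p\eta^q\eta^pK^q)=\langle J\rangle.$$
The first equality is (7), and the second follows from (5), (6) and the unit laws.

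Every morphism of $P_k$ is a composite of morphisms $X^azX^b$ with $z$ a generator. So the $\sigma$-component of the image of any morphism $X\to X^n$ is a cut. For $n=1$, the only cut is the identity. ∎
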